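# How close to the cosmological constant can barotropic fluid compatible parametrizations of dark energy be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parametrization of the dark energy Equation of state parameter $w$ describes a stable and causal barotropic fluid only if $0\le c_s^2\le1$ during the entire cosmic past. Numerical tests of models with up to four parameters have found that the allowed present values $w_0$ typically stay away from $-1$. This gap is determined here analytically for families with arbitrarily many parameters. It is positive for every parametrization linear in its parameters. For Padé parametrizations in the scale factor of order $[L/M]$, it vanishes if and only if $L\ge3$ and $M\ge3$. In all other cases with $L\geq1$ it is of the exact order $\max(L,M)^{-12}$. For Padé parametrizations in $\ln a$ it is positive and decreases exponentially with the order. Exact values are obtained for several widely used models. Of 29 previously tested parametrizations, only two contain allowed fluids arbitrarily close to the cosmological constant.

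## 1 Introduction

The accelerated expansion of the universe [1] is commonly ascribed to dark energy (DE), and recent measurements of baryon acoustic oscillations have renewed the interest in its possible dynamics [2]. This dynamics is usually studied through a parametrization of the Equation of state (EoS) parameter, $w=w(a)$. The standard choice is the Chevallier-Polarski-Linder (CPL) model [3], with higher polynomials and Padé approximants [4] as its natural extensions. Since the cosmological constant is the benchmark of such analyses, it is important to know whether a parametrization contains physical models close to it.

For barotropic fluids the stability bound on $dw/da$ was obtained by Scherrer [5]. Linder and Scherrer [6] added the causality bound and described the asymptotic behavior of these fluids. Perković and Štefančić [7] applied both bounds to 29 parametrizations, mostly numerically. They observed that hardly any of them allows $w_0$ near $-1$, and that additional parameters make the bounds easier to satisfy. The fluid description of the CPL model is also studied in [8, 9], and the speed of sound of the lowest Padé orders has been evaluated in fits to recent data [10]. These works treat models of fixed low order. They leave open whether the obstruction near $w_0=-1$ survives at higher orders and how large it is. This paper answers both questions.

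We write $x=a/a_0=1/(1+z)$, $u=1+w$ and $\varepsilon=1+w_0$, and a prime denotes the derivative with respect to the argument. For a barotropic fluid with $c_s^2=dp/d\rho$, the continuity equation gives

$$xu'=3u\,(u-1-c_s^2). \tag{1}$$

A solution with bounded $c_s^2$ which touches $u=0$ vanishes identically and is the cosmological constant itself. We set this case aside. A continuous, piecewise continuously differentiable function $w\neq-1$ is called *allowed* if

$$0\le c_s^2\le C\qquad\text{for }0<x\le1 . \tag{2}$$

Here $0<C\le1$ is fixed, and $C=1$ is the test of [7]. We put $\gamma=3(1+C)$. The *gap* $\Delta$ of a parametrization is the infimum of $1+w_0$ over its allowed members.

The main result concerns the Padé family $w=P(x)/Q(x)$ with $\deg P\le L$ and $\deg Q\le M$, which for $M=0$ consists of polynomials. With $n=\max(L,M)$, its gap satisfies

$$\begin{aligned}
&\Delta_{L,M}=1 &&\text{for } L=0,\\
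&\tfrac12\,(32n)^{-2\gamma}\le\Delta_{L,M}\le K_C\,n^{-2\gamma} &&\text{for } L\ge1,\ \min(L,M)\le2,\\
&\Delta_{L,M}=0 &&\text{for } \min(L,M)\ge3,
\end{aligned}\tag{3}$$

where $K_C$ depends only on $C$. For $C=1$ the exponent is $2\gamma=12$. For $L\ge2$ the result also holds under the additional requirement $w(0)=0$, which is needed for an early matter dominated era [6].

The second section contains the derivation of (3), the results for other families and the exact values of the gap at low order. The third section applies them to the parametrizations of [7], and the fourth brings the discussion and conclusions. Two longer calculations are given in the Appendix.

## 2 Analytical results

We begin with the simplest example and then develop the general approach.

### 2.1 $w=w_0+w_1(1-x)$ model

Let $C=1$, $w_0\le-1/3$ and $w_i=w_0+w_1$. The limit $x\to0$ of (2) requires $0\le w_i\le1$, so $w>-1$ throughout. Since $xw'=w-w_i$, the two bounds read

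$$3w^2+2w+w_i\ge0,\qquad 3w^2-w+w_i-3\le0$$

for $w_0\le w\le w_i$. The first expression is smallest at $w=-1/3$. The second is convex, so it needs to be checked only at the ends of the interval. The allowed region is therefore

$$\tfrac13-w_0\le w_1\le\min\left(1-w_0,\;3-3w_0^2\right),\qquad \Delta=\frac{7-\sqrt{33}}{6}. \tag{4}$$

This is a compact form of the accelerating part of the region found in the Appendix of [7].

### 2.2 General analytical approach

In terms of $v=1/u$, Eq. (1) is linear:

$$xv'=3(1+c_s^2)\,v-3. \tag{5}$$

If $v$ were negative, then $xv'<-3$, and $v$ would reach zero at some $x>0$. Hence $u>0$ for every allowed function. For $t=v-1=-w/(1+w)$ and $Y=(1+C)v-1$ we obtain

$$xt'-3t=3c_s^2v\ge0,\qquad xY'-\gamma Y=-\gamma\,(C-c_s^2)\,v\le0 . \tag{6}$$

Thus $t/x^3$ is nondecreasing and $Y/x^\gamma$ is nonincreasing. For $\varepsilon<1$ this gives

$$\frac{\varepsilon}{\varepsilon+(1-\varepsilon)x^3}\le u(x)\le\frac{(1+C)\,\varepsilon}{\varepsilon+(1+C-\varepsilon)x^\gamma}. \tag{7}$$

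These are the bounds of [5, 6] in integrated form. They show that an allowed function with $w_0<0$ obeys

$$-1<w<C,\qquad w\ge-\frac{1-\varepsilon}{\varepsilon}\,x^3,\qquad w'(1)<0, \tag{8}$$

where the last inequality follows from (1). Equation (1) also gives

$$q\equiv xu'+\gamma u=3u\,(u+C-c_s^2)>0, \tag{9}$$

so $x^\gamma u$ is increasing. If $\varepsilon<1/2$, there is a point $x_*$ with $u(x_*)=1/2$, and (6) and (9) imply

$$u\ge\tfrac12\ \text{ for } x\le x_*,\qquad t\ge(x/x_*)^3\ \text{ for } x\ge x_*,\qquad \varepsilon\ge\tfrac12x_*^\gamma . \tag{10}$$

A small value of $1+w_0$ therefore requires an early transition, and a lower bound on $x_*$ produces a gap.

The first consequence is that *every parametrization linear in finitely many parameters has a positive gap, whatever its basis functions*. Suppose that allowed members $u_k$ have $\varepsilon_k\to0$. By (7) they are bounded and converge to zero at every $x>0$. They belong to a finite-dimensional space of bounded functions, in which pointwise convergence implies uniform convergence. This contradicts $\sup u_k\ge1$, which also follows from (7).

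### 2.3 Padé parametrizations of arbitrary order

The first and the last line of (3) are immediate. For $L=0$ a negative $w$ cannot vanish as $x\to0$, contrary to (8), while $w\equiv0$ is allowed. For $L,M\ge3$ the family contains the constant pressure fluid [6]

$$w=-\frac{(1-\varepsilon)x^3}{\varepsilon+(1-\varepsilon)x^3},\qquad c_s^2=0, \tag{11}$$

for every $0<\varepsilon<1$. The second line requires two separate arguments.

**Lower bound.** We use two classical inequalities [11] for a real polynomial of degree at most $n$ whose modulus on an interval of length $\ell$ is at most $H$.

- By Markov's inequality, the modulus of its derivative on that interval is at most $2n^2H/\ell$.
- By Chebyshev's inequality, its modulus outside the interval is at most $H|T_n(y)|$. Here $T_n$ is the Chebyshev polynomial and $y$ is the affine coordinate in which the interval is $[-1,1]$.

Let $w=P/Q$ be allowed, with $\varepsilon<1/2$. We take $P$ and $Q$ coprime and $Q>0$ on $(0,1]$. The polynomial $R=P+Q=uQ$ has degree at most $n$ and is positive on $(0,1]$. Let $A$ be its maximum on $[0,x_*]$. On this interval $u\ge1/2$ and $|w|\le1$, so $|P|\le Q\le2A$.

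At least one of $P$ and $Q$ has degree at most two, and we call it $S$. For $s=x/x_*\ge1$ Chebyshev's inequality gives

$$|S|\le2A\,T_2(2s-1)\le16As^2 .$$

For $x\ge x_*$ we have $R=|P|/t=Q/(1+t)$. Using (10), in either case

$$R\le\frac{|S|}{t}\le\frac{16A}{s}. \tag{12}$$

It follows that $0\le R\le16A$ on $[0,1]$. Markov's inequality applied to $R-8A$ then yields $|R'|\le16n^2A$.

If $32x_*\le1$, Eq. (12) shows that $R$ falls from $A$ to at most $A/2$ over a distance of at most $32x_*$. Therefore $A/2\le16n^2A\cdot32x_*$, that is,

$$x_*\ge(32n)^{-2}.$$

This is also true if $32x_*>1$. The last inequality in (10) now gives the lower bound in (3).

**Upper bound.** We approximate a reference fluid which satisfies (2) with a margin. A function $F(s)$ on $[0,\infty)$ is called a *profile of index* $\beta$, with $0<\beta\le6$, if

- $F(\tau^2)$ is a positive, four times continuously differentiable function of real $\tau$, and
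- $|\tau|^{2\beta}F(\tau^2)$ extends to a positive, four times continuously differentiable function of $1/\tau$ at $1/\tau=0$.

The following statement is proved in the Appendix. For every profile and every $0<\eta<1/2$ there is $B\ge2$ such that, for all $n\ge B$, some polynomial $f$ of degree at most $n$ satisfies

$$\left|\frac{f(x)}{F(s)}-1\right|\le\frac{\eta s}{1+s},\qquad \left|\frac{xf'(x)}{f(x)}-\frac{sF'(s)}{F(s)}\right|\le\frac{\eta s}{(1+s)^2} \tag{13}$$

on $0\le x\le1$, where now $s=n^2x/B^2$.

Put $\lambda=3C/2$, $\kappa=\lambda/\gamma$ and $\sigma\in\{0,1\}$. The reference fluid is $u=U(s)=1/V(s)$, with

$$V=1-\kappa\,\frac{s+\sigma}{1+s}+W,\qquad W=s^{\gamma-\lambda}(1+s)^\lambda . \tag{14}$$

Denote its speed of sound squared by $c_U^2$. From (5) and $sW'=[\gamma-\lambda/(1+s)]W$ we find

$$3c_U^2V=\Big(2\lambda-\frac{\lambda}{1+s}\Big)W+3\kappa\frac{s+\sigma}{1+s}-\frac{\kappa(1-\sigma)s}{(1+s)^2}\ \ge\ \lambda W+\frac{2\kappa s}{1+s},$$

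$$3(C-c_U^2)V=\frac{\lambda W}{1+s}+2\lambda-\lambda\frac{s+\sigma}{1+s}+\frac{\kappa(1-\sigma)s}{(1+s)^2}\ \ge\ \frac{\lambda W}{1+s}+\lambda .$$

Since $V\le1+W$ and $\lambda\ge2\kappa$, it follows that

$$\frac{2\kappa}{3}\,\frac{s}{1+s}\le c_U^2\le C-\frac{\lambda}{3(1+s)}. \tag{15}$$

Consequently, any function with

$$c_s^2-c_U^2=O\!\left(\frac{\eta s}{(1+s)^2}\right) \tag{16}$$

is allowed once $\eta$ is small enough. Here and below the implied constants depend only on $C$.

For $M\le2$ and $L=n$ we take $\sigma=0$ and $F=U$. This is a profile of index $\gamma$, because the noninteger powers of $s$ at zero and of $1/s$ at infinity have exponents larger than 3. We put $u=f$. Then (16) follows from (13), from $U=O((1+s)^{-\gamma})$ and from $c_s^2=u-1-xu'/(3u)$.

For $L\in\{1,2\}$ and $M=n$ we take $\sigma=2-L$. The function $(V-1)/s^{L-1}$ is negative at $s=0$, is unbounded and has a positive derivative for $s>0$. It thus has a single zero $s_c$, which is simple. Define

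$$S=s^{L-1}(s-s_c),\qquad F=\frac{S}{V-1}.$$

All noninteger exponents now exceed 2, so $F$ is a profile of index $\gamma-L$. With $f$ from (13) we put

$$w=-\frac{S}{f+S},\qquad u=\frac{f}{f+S},$$

which is of order $[L/n]$. The denominator

$$f+S=FV\,[\,1+U(f/F-1)\,]$$

is positive because $U\le4/3$. Hence $u=U[1+O(\eta s/(1+s))]$. Equation (1) becomes

$$3c_s^2=-(1-u)\Big(3+\frac{xf'}{f}\Big)+\frac{sS'}{f+S},$$

and $3c_U^2$ is the same expression with $U$ and $F$ in place of $u$ and $f$. The quantities $sF'/F$ and $sS'/(FV)$ are bounded, so (16) holds again.

In both cases we fix a small $\eta$, and with it $B$. As $V\ge s^\gamma$,

$$\varepsilon\le2\,U(n^2/B^2)\le2\,(B/n)^{2\gamma}.$$

For $n<B$ the same bound is met by $w\equiv0$. The functions constructed with $\sigma=0$ have $w(0)=0$, as does (11). This completes the proof of (3), including the version with $w(0)=0$.

**Explicit bounds for polynomials.** Let $w$ have degree at most $2m$ and $w_0<0$. The polynomial $q$ in (9) is nonnegative on $[0,1]$. By the theorem of Lukács [12], $q=q_1^2+x(1-x)q_2^2$ with $\deg q_1\le m$. Moreover, $q_1(0)^2=\gamma u(0)\ge\gamma$.

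The orthonormal Jacobi polynomials $\pi_j$ for the weight $x^{\gamma-1}$ on $[0,1]$ satisfy $\pi_j(0)^2=(2j+\gamma)\binom{j+\gamma-1}{j}^2$ [12]. The sum of these numbers over $j\le m$ telescopes to $\gamma\binom{m+\gamma}{m}^2$. Expanding $q_1$ in the $\pi_j$ and using the Cauchy-Schwarz inequality, we obtain

$$\varepsilon=\int_0^1x^{\gamma-1}q\,dx\ \ge\ \int_0^1x^{\gamma-1}q_1^2\,dx\ \ge\ \binom{m+\gamma}{m}^{-2}. \tag{17}$$

For $C=1$ this is $1/49$ for quadratic and $1/784$ for quartic polynomials.

The polynomial gap does not depend on the extrapolation to $a=0$. Suppose that $w$ has degree $n$ and that (2) is imposed only up to a redshift $z$, with $x=1/(1+z)$. If $w(x)<0$, Eq. (1) shows that $|u|$ decreases on $[x,1]$. Markov's inequality applied to $u-u(x)/2$ then gives

$$-3w\le-\frac{xu'}{u}\le\frac{n^2x}{1-x}=\frac{n^2}{z}.$$

Together with (9), this yields

$$1+w_0\ge\Big(1-\frac{n^2}{3z}\Big)(1+z)^{-\gamma}\qquad\text{for } z>\frac{n^2}{3}. \tag{18}$$

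### 2.4 Padé parametrizations in $\ln a$

Let $w$ be a ratio of polynomials of degree at most $d\geq1$ in $N=\ln(1/x)$. Then $t=P/R$ is also such a ratio. For $\varepsilon<1/2$ put $T=\ln(1/x_*)$, $I_1=[0,T/3]$ and $I_2=[2T/3,T]$. By (6) we have $\min_{I_1}t\ge e^T\max_{I_2}t>0$. Chebyshev's inequality gives

$$e^T\le\frac{\max_{I_1}|P|}{\max_{I_2}|P|}\cdot\frac{\max_{I_2}|R|}{\max_{I_1}|R|}\le T_d(5)^2<10^{2d},$$

which bounds $\varepsilon$ from below through (10).

For the opposite bound take

$$v=\frac1{1+C}+X,\qquad X=C(1+C)^{d-1}\Big(1+\frac{\gamma N}{d}\Big)^{-d}.$$

Then $xv'=kX$ with $k=\gamma/(1+\gamma N/d)\le\gamma$, so $c_s^2\le C$ by (5). The condition $c_s^2\ge0$ reads $(3-k)X\le3C/(1+C)$. It is satisfied because $k<3$ implies $X<C/(1+C)$. The gap of this family therefore obeys

$$\tfrac12\,10^{-2\gamma d}\le\Delta\le\frac{(1+C)^{1-d}}{C}. \tag{19}$$

### 2.5 Exact values of the gap

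From now on $C=1$. With $\varphi=-xu'$, condition (2) becomes

$$3u(1-u)\le\varphi\le3u(2-u). \tag{20}$$

**Fractional linear models.** Let $w$ be a fractional linear function of $x^\nu$ for $\nu>0$, or of $\ln x$ for $\nu=0$. If it is allowed and $w_0<0$, then $u$ decreases from $b=u(0^+)\in[1,2]$ to $\varepsilon$. Such functions are the solutions of

$$\varphi=(b-u)\,[\,\nu+\mu(b-u)\,],$$

where $\mu$ is a constant. The expressions $D=\varphi-3u(1-u)$ and $E=3u-D$ are quadratic in $u$, and by (20) both lie between $0$ and $3u$ on $[\varepsilon,b]$.

A quadratic $G=G_0(1-y)^2+2G_1y(1-y)+G_2y^2$ which is nonnegative for $0\le y\le1$ has $G_1\ge-\sqrt{G_0G_2}$. On the interval $[\varepsilon,b]$ this means

$$(b-\varepsilon)\,G'(b)\le2G(b)+2\sqrt{G(b)G(\varepsilon)}.$$

We insert $D(b)=3b(b-1)$, $D'(b)=6b-3-\nu$, $E(b)=3b(2-b)$ and $E'(b)=6-6b+\nu$, together with $D(\varepsilon),E(\varepsilon)\le3\varepsilon$. After division by $b$,

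$$3-\nu\le6\sqrt{\varepsilon\Big(1-\frac1b\Big)}+\varepsilon\Big(6-\frac{3+\nu}{b}\Big)\le6\sqrt{\frac\varepsilon2}+(9-\nu)\frac\varepsilon2,$$

$$\nu-6\le6\sqrt{\varepsilon\Big(\frac2b-1\Big)}+\varepsilon\Big(\frac{6+\nu}{b}-6\Big)\le6\sqrt\varepsilon+\nu\varepsilon .$$

Solving for $\varepsilon$ gives the lower bounds in

$$\Delta(\nu)=\begin{cases}2\left(\dfrac{3-\nu}{9-\nu}\right)^2,&0\le\nu<3,\\[2mm] 0,&3\le\nu\le6,\\[1mm] \left(1-\dfrac6\nu\right)^2,&\nu>6.\end{cases} \tag{21}$$

The two positive values are attained by the following choices.

- For $\nu<3$ take $b=2$, $r=2(3-\nu)/(9-\nu)$, $D=6(u-r)^2/(2-r)^2$ and $\varepsilon=r^2/2$.
- For $\nu>6$ take $b=1$, $r=1-6/\nu$, $E=3(u-r)^2/(1-r)^2$ and $\varepsilon=r^2$.

Each square is convex and equals $3u$ at both ends of $[\varepsilon,b]$, so (20) holds. The affine function $\varphi/(b-u)$ is positive at $\varepsilon$ and nonnegative at $b$. The solution therefore stays in $[\varepsilon,b)$ during the entire past.

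For $3\le\nu\le6$ take $u=b/(1+kx^\nu)$ with $1\le b\le2$ and $k\to\infty$. Its $c_s^2$ is a weighted mean of $b-1$ and $\nu/3-1$, so it is allowed.

For $\nu=1$ and $\nu=0$, which are the two Padé models of [4], the extremal functions are

$$w=\frac{3-10x}{3+5x}\quad\Big(w_0=-\frac78\Big),\qquad w=-\frac{7+6\ln x}{9-6\ln x}\quad\Big(w_0=-\frac79\Big). \tag{22}$$

**Models concave in redshift.** The importance of concavity for the choice of parametrization was pointed out in [13]. If $u$ is concave in $z$, then

$$\varphi=(1+z)\frac{du}{dz}\le\varphi|_{z=0}+u-\varepsilon\le3\varepsilon(2-\varepsilon)+u-\varepsilon .$$

For $\varepsilon<1/3$ the function passes through $u=1/3$, where (20) requires $\varphi\ge2/3$. Hence $5\varepsilon-3\varepsilon^2\ge1/3$, and every allowed concave function has

$$1+w_0\ge\frac{5-\sqrt{21}}{6}. \tag{23}$$

Equality is attained in the piecewise linear model [14], with $u=\min[\varepsilon+(\varepsilon+1/3)z,\,1]$. On its linear part $\varphi=u+1/3$, which satisfies (20) for $\varepsilon\le u\le1$. On its constant part $c_s^2=0$.

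## 3 Results for parametrizations from the literature

Table 1 covers all 29 parametrizations of [7], where the remaining formulas and the original references can be found. The first six rows follow from (8) and the definition of an allowed function. The two models with the exponent $n$ reduce to CPL for $n=1$ and are singular or constant for $n<1$.

For the three concave models, $w_0<0$ requires $dw/dz>0$ at $z=0$, which fixes the sign of $w_a$. Concavity then follows because $z/\sqrt{1+z^2}$ is concave and increasing, while $\ln y/(y-1)=\int_0^1d\tau/[1+\tau(y-1)]$ is convex and decreasing.

| Formula for $w$ | Gap $\Delta$ | Reason |
|---|---|---|
| $w_0x$; $\ w_0xe^{1-x}$; $\ w_0/(1-w_a\ln x)$; $\ w_0/(1-l_0\ln x)^2$ | $w_0<0$ excluded | decays slower than $x^3$ |
| $w_0+w_a\ln x$; $\ w_0+w_az$; two-parameter model of Sello | $w_0<0$ excluded | unbounded or constant |
| model of Al Mamon | $w_0<0$ excluded | $w_0=-1$ |
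| $w_0-w_1x\ln x$; $\ w_0+w_ax(1-x)$; $\ w_0+w_1z/(1+z^2)$; $\ w_0+w_1(1-x)x^{n-1}$, $n>1$ | $w_0<0$ excluded | $w(0^+)=w_0$ |
| $w_0+w_1z^2/(1+z^2)$; $\ w_0+w_1(1-x)^n$, $n>1$ | $w_0<0$ excluded | $w'(1)=0$ |
| model of Nesseris and Perivolaropoulos | $w_0<0$ excluded | $w(0^+)\le-1/3$ |
| $w_1+1/[3(1+w_2x)]$ | $\ge2/3$ | decreases by less than $1/3$ |
| $(w_0+w_1\ln x)/(1+w_2\ln x)$ | $2/9$ | (21) |
| $w_0+w_1(1-x)$ | $(7-\sqrt{33})/6\approx0.209$ | (4) |
| $[w_0+w_a(1-x)]/[1+w_b(1-x)]$ | $1/8$ | (21) |
| piecewise linear in $z$ [14] | $(5-\sqrt{21})/6\approx0.070$ | (23) |
| $w_0+w_az/\sqrt{1+z^2}$; $\ \text{const}+w_a\ln(\xi+1+z)/(\xi+z)$ with $\xi=1$ [15] or with free $\xi$ (Sello) | $\ge(5-\sqrt{21})/6$ | (23) |
| $-1+c_1(2-x)+c_2(2-x)^2$ | $\ge1/49$ | (17) |
| $w_0+w_1z(1+z)/(1+z^2)$; $\ w_0+w_1[x\sin(1/x)-\sin1]$ [15] | $>0$ | linear in parameters |
| $w_a+w_b/(w_c+w_dz)^2$ | $>0$ | (3), order $[2/2]$ |
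| two models fractional linear in $x^\nu$ [16, 17] | $0$ for $3\le\nu\le6$, otherwise $\ge\Delta(\nu)$ | (21) |

**Table 1.** The gap under $0\le c_s^2\le1$. The exponent $\nu$ is called $p$ in [7]. As there, the constant $(a_s/a_0)^p$ of the model [16] may have either sign.

Several conclusions differ from the numerical ones in [7]. Four models listed there as incompatible do have nonconstant allowed members. For the two models of [15] and the three-parameter model of Sello, $w=w_0+w_ah(x)$ with $h$ and $xh'$ bounded. Thus $w_0=1/2$ with sufficiently small $w_a$ is allowed. The fourth is the logarithmic Padé model.

Two of these four can drive the accelerated expansion. The logarithmic Padé model reaches $w_0=-7/9$ by (22). The oscillating model of [15] contains an allowed fluid with $w_0\approx-0.846$, as shown in the Appendix. Conversely, the two models with the exponent $n=3$ are counted in [7] among possible DE fluids, but they have no allowed member with $w_0<0$.

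## 4 Discussion and conclusions

The absence of allowed models near $w_0=-1$, observed in [7] for individual parametrizations, persists at arbitrarily high order. No finite number of linear parameters removes it. Polynomials reduce it only as $n^{-12}$, and rational functions of $\ln a$ only exponentially. In the Padé table in the scale factor it disappears precisely when both degrees reach three. Among the 29 models, only those of [16, 17] have no gap, and only for $3\le\nu\le6$.

Both bounds on the speed of sound are needed for the effect. Without the upper bound the CPL model has no gap, and without the lower bound constant $w$ has none. Their roles in (3) are different. Stability forces $-w/(1+w)$ to grow at least as $a^3$ once $w$ is negative, which sets the threshold degree three. The upper bound limits the decay of $1+w$ to $a^{-3(1+C)}$. A polynomial of degree $n$ cannot complete its transition much before $a/a_0\sim n^{-2}$, and these two facts together give the exponent $6(1+C)$.

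The exponent in (3) is optimal, but the constants in (3) and the exponential rate in (19) are not determined sharply. The extremal functions (22) have $w(0)=1$, so they are optimal for the test (2) and are not proposed as realistic cosmologies. Further physical requirements can only increase a gap. No comparison with observational data has been made.

A family with a gap may still approximate the distances of a nearly constant barotropic fluid, but its members close to $w_0=-1$ are not themselves allowed fluids. A search for small barotropic deviations from the cosmological constant which imposes (2) should therefore use a family without a gap, such as the Padé order $[3/3]$.

## Appendix

### Proof of (13)

We use convolution with a Jackson kernel, a standard tool in weighted polynomial approximation (see e.g. [18]). Below, $K$ denotes constants depending only on $F$ and $\beta$.

Put $G=sF'+\beta F$ and $\hat G(\tau)=G(\tau^2)$. By the definition of a profile, $F$ is comparable to $(1+s)^{-\beta}$, and $\hat G$ is even with three bounded derivatives. Since $G=s^{1-\beta}(s^\beta F)'$, we also have

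$$|\hat G|+|\hat G'|\le K(1+|\tau|)^{-2\beta-2}.$$

Let $\delta=B^2/n^2\le1$, $x=\sin^2(\theta/2)$ and $\tau=\sin(\theta/2)/\sqrt\delta$, so that $s=\tau^2$. The function $g(\theta)=\hat G(\tau)$ is even and $2\pi$-periodic. A shift of $\theta$ by $\psi$ changes $\tau$ by at most $h=|\psi|/\sqrt\delta$. Therefore

$$|g(\theta+\psi)-g(\theta)|\le K\,h\,(1+h)^{2\beta+2}(1+s)^{-\beta-1},\qquad |g'''|\le K\delta^{-3/2}. \tag{24}$$

Let $J(\psi)$ be proportional to $[\sin(m\psi/2)/\sin(\psi/2)]^{18}$, with $m=\lfloor n/9\rfloor+1$ and unit integral over $[-\pi,\pi]$. It is an even nonnegative trigonometric polynomial of degree at most $n$. It satisfies $J\le Km(1+m|\psi|)^{-18}$, so

$$\int_{-\pi}^{\pi}|\psi|^jJ\,d\psi\le Kn^{-j}\qquad\text{for }0\le j\le16 .$$

The convolution $g*J$ is even, and is thus a polynomial $\tilde q(x)$ of degree at most $n$. As $2\beta+3\le15$ and $n\sqrt\delta=B$, Eq. (24) shows that the error $e=g*J-g$ obeys

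$$|e|\le\frac KB(1+s)^{-\beta-1},\qquad |e''|\le\frac{K}{B\delta}.$$

Since $e$ is even, the second bound gives $|e(\theta)-e(0)|\le Ks/B$ for $|\theta|\le\pi$.

For large $B$ we multiply $\tilde q$ by $\omega=G(0)/\tilde q(0)=1+O(1/B)$. The new error can be written in two ways:

$$\omega\tilde q-G=\omega e+(\omega-1)G=\omega\,[e-e(0)]+(\omega-1)\,[G-G(0)].$$

Using the first form for $s\ge1$ and the second for $s\le1$, we obtain

$$|\omega\tilde q-G|\le\frac KB\,s\,(1+s)^{-\beta-2}. \tag{25}$$

Now define

$$f(x)=x^{-\beta}\int_0^xy^{\beta-1}\,\omega\tilde q(y)\,dy .$$

This is a polynomial of degree at most $n$ with $xf'+\beta f=\omega\tilde q$. The same integral operator maps $G$ to $F$. Since

$$\int_0^sy^\beta(1+y)^{-\beta-2}dy=\frac{1}{\beta+1}\Big(\frac{s}{1+s}\Big)^{\beta+1},$$

Eq. (25) gives $|f-F|\le(K/B)\,s(1+s)^{-\beta-1}$. For large $B$ this is the first inequality in (13). The second follows from

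$$\frac{xf'}{f}-\frac{sF'}{F}=\frac{\omega\tilde q-G}{f}+\frac{G\,(F-f)}{fF}.$$

### An accelerating member of the oscillating model

Put $\theta=1/x\ge1$ and $j=\sin\theta/\theta$, for which $-0.22<j<0.85$. Consider

$$w=\tfrac12-\tfrac85\,j,\qquad w_0=\tfrac12-\tfrac85\sin1\approx-0.846 .$$

Here $u>0$ and $\varphi=\frac85(j-\cos\theta)$. Condition (20) requires the nonnegativity of

$$D=\tfrac{192}{25}\left(j-\tfrac{25}{48}\right)^2+\tfrac16-\tfrac85\cos\theta,\qquad E=\tfrac94+\tfrac{16}5j-\tfrac{192}{25}j^2+\tfrac85\cos\theta .$$

The function $D$ is positive if $\cos\theta\le0$ or $j\le0$. Two cases remain.

- For $1\le\theta\le\pi/2$ we use $j\ge1-\theta^2/6>25/48$ and $\cos\theta\le1-\theta^2/2+\theta^4/24$. They give $300D\ge44\theta^4-128\theta^2+99$, which is positive because its discriminant in $\theta^2$ is negative.
- For $\theta\ge2\pi$ we have $D\ge\frac94-\frac4\pi|\sin\theta|-\frac85|\cos\theta|\ge\frac94-\sqrt{16/\pi^2+64/25}>0$.

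For $E$ there are three cases.

- For $0\le j\le5/12$ we have $E\ge9/4-8/5>0$.
- For $5/12\le j\le0.85$ we use $\cos\theta\ge3j-2$, which holds because $\theta-3\sin\theta/(2+\cos\theta)$ is nondecreasing. Then $E\ge-0.95+8j-7.68j^2$. This expression is concave and positive at both ends of the interval.
- For $j<0$ we have $\theta>\pi$, so $E\ge\frac94-\frac{4.9}{\pi}|\sin\theta|-\frac85|\cos\theta|\ge\frac94-\sqrt{(4.9/\pi)^2+64/25}>0$.

The function is therefore allowed during the entire cosmic past.
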